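\documentclass[reqno]{amsart}
\usepackage{latexsym,amsfonts,amssymb,cite}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\Wex}{W_{\mathrm{ex}}}
\newcommand{\Wren}{W^{\mathrm{ren}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Clausius equality in finite time for nonequilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a driven diffusive system which is brought from one stationary
state to another in a prescribed time $T$. The renormalized work of
Bertini, Gabrielli, Jona-Lasinio and Landim is at least the free energy
difference $\Delta F$, and it is known to approach $\Delta F$ in the
quasi static limit $T\to\infty$. We compute its infimum for each fixed
$T$. If the mobility is constant, the infimum exceeds $\Delta F$ by a
squared $H^{-1}$ distance divided by $T$. Otherwise it equals $\Delta F$,
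however small $T$ is. This holds for all smooth matrix valued mobilities
in dimension $d\ge2$, and under a mild condition in dimension one. No
formula for the quasi potential, and no regularity of it, is required.
For scalar mobilities with nonzero derivative, stationary currents of
size $N$ reduce the excess work to $O(1/(NT))$, and this order is
optimal for zero range processes. We also show that transformations
through equilibrium states, which had been proposed as the optimal ones,
have the largest excess work among those with the same density path.
\end{abstract}

\keywords{Nonequilibrium stationary states, Renormalized work,
Clausius inequality, Finite time thermodynamics, Quasi potential}

\maketitle

\section{Introduction}

In classical thermodynamics reversibility requires slowness. The work
$W$ done on a system at constant temperature is at least the variation
$\Delta F$ of its free energy, and the gap closes only when the duration
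$T$ of the transformation diverges. For overdamped Langevin dynamics,
for instance, the gap is bounded below by a squared transport distance
divided by $T$ \cite{AGMMM}. When the states carry a current, $W$ grows
linearly in $T$ and the inequality loses its content. Oono and Paniconi
\cite{op} proposed to restore it by discounting the energy spent to
sustain the current, and Hatano and Sasa \cite{hs} did so for Langevin
systems.

For driven diffusive systems this program was carried out by Bertini,
Gabrielli, Jona-Lasinio and Landim \cite{BGJL,prl}, within the
\emph{macroscopic fluctuation theory} \cite{mft}. They used the quasi
potential to define a \emph{renormalized work} $\Wren$, obtained the
Clausius inequality
\begin{equation}\label{clausius}
\Wex:=\Wren-\Delta F\ge0,
\end{equation}
and showed that the \emph{excess work} $\Wex$ vanishes in the quasi
static limit. The minimization at finite $T$ was taken up by the same
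authors with De Sole \cite{quant}; see also the recent discussion in
\cite{GJ}. For a given protocol performed slowly, they found
$\Wex=B/T+O(T^{-2})$. For equilibrium initial and final states in one
dimension, they argued that $B$ is smallest along protocols made of
equilibrium states, and deduced a lower bound $B_{\mathrm{opt}}/T$ at
leading order. As far as we know, the minimal renormalized work has not
been determined at fixed $T$, nor between nonequilibrium states.

\medskip
In this paper we determine it. Let $\chi$ be the mobility, let
$\bar\rho_0,\bar\rho_1$ be the density profiles of two arbitrary
stationary states in a domain $\Lambda\subset\bb R^d$, and set
$g=\bar\rho_1-\bar\rho_0$. We prove that, for every $T>0$,
\begin{equation}\label{main}
\inf\Wren=
\begin{cases}
\Delta F & \text{if $\chi$ is not constant},\\[4pt]
\displaystyle\Delta F+\frac1T\int_\Lambda\!dx\;
g\,(-\nabla\cdot\chi\nabla)^{-1}g & \text{if $\chi$ is constant}.
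\end{cases}
\end{equation}
The infimum runs over the time dependent chemical potentials and fields
which take the system exactly from the first state to the second in time
$T$, and the inverse is taken with zero boundary conditions. For $d=1$
the first line is proved under the condition that $\chi$ is not constant
near either end of the range of densities. This is automatic for
nonconstant analytic mobilities. Apart from systems with constant
mobility, slowness is thus not needed to saturate \eqref{clausius}. For
models such as the exclusion process we show more: \emph{any} smooth path
of profiles can be followed, at the prescribed speed and to any accuracy,
with arbitrarily small excess work.

Our second topic is the price of this effect. The transformations we
construct pass through states with a large stationary current, whose
cost is large but is discounted in $\Wren$. If $\chi$ is scalar with
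$\chi'\ne0$, we show that currents bounded by $N$ give an excess work
$O(1/(NT))$. For zero range processes we prove a lower bound of the same
order whenever the total mass changes. We do not have such a lower bound
for systems with a nonlocal quasi potential. We also find that the
optimality of equilibrium protocols asserted in \cite{quant} does not
hold. The computation made there shows that they are critical points
with respect to the stationary current, but at fixed density path they
are maxima of the excess work.

Several ingredients have precedents. That a divergence free drift speeds
up relaxation is well known for linear diffusions \cite{HHS,BHN}, and the
decomposition of a transformation into many small relaxation steps is
classical \cite{NSAA}. Dechant, Sasa and Ito \cite{DSI} proved, for
Langevin dynamics, that the Hatano--Sasa excess entropy production is at
most that of Maes and Neto\v cn\'y \cite{MN}; inequality \eqref{Pbound}
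below is the analogue for the present theory. For slow transitions
between steady states of Markov processes see \cite{MJ}, and for their
optimization under a dissipation budget see \cite{SLK}. The difficulty
specific to our setting is that the quasi potential is in general
unknown, nonlocal, and not even differentiable \cite{lagpt}. We get
around it by building transformations whose excess work is controlled by
values of the quasi potential, and by estimating these values as the
current diverges. All the results concern the hydrodynamic description:
for a particle system, the scaling limit is taken before the current is
made large.

\subsubsection*{Outline} $~$

In Section~\ref{s:2} we list the hypotheses and specify the class of
transformations.

In Section~\ref{s:3} we write the renormalized work in a form which does
not involve functional derivatives. We then treat transformations
through equilibrium states and prove the second line of \eqref{main}.

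In Section~\ref{s:4} we prove the first line of \eqref{main}.

In Section~\ref{s:5} we estimate the excess work under a bound on the
current.

In Section~\ref{s:6} we turn to lattice gases. We prove the lower bound
for zero range processes and give an explicit protocol with
$B<B_{\mathrm{opt}}$.

\section{Basic Assumptions}\label{s:2}

The system occupies a bounded domain $\Lambda\subset\bb R^d$ with smooth
boundary, and its density takes values in an open interval $\mc R$. A
\emph{profile} is a smooth function $\rho\colon\overline\Lambda\to\mc R$.
A \emph{driving} consists of a smooth chemical potential $\lambda$ on
$\partial\Lambda$ and a smooth field $E$ on $\overline\Lambda$. We work
in the framework of \cite{BGJL}, made precise as follows.

\begin{itemize}
\item[1.] \emph{The free energy density $f$ is smooth, $f''>0$, and $f'$
maps $\mc R$ onto $\bb R$. The mobility $\chi$ is a smooth function on
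$\mc R$ with values in the symmetric positive definite $d\times d$
matrices. The diffusion matrix is $D=\chi f''$.}

\item[2.] \emph{The density $u$ and the current $j$ obey}
\begin{equation}\label{hyd}
\partial_tu+\nabla\cdot j=0,\qquad
j=J(u):=\chi(u)\big[E-\nabla f'(u)\big],\qquad
f'(u)\big|_{\partial\Lambda}=\lambda .
\end{equation}

\item[3.] \emph{Each time independent driving has a unique stationary
profile $\bar\rho$.}
\end{itemize}

As in \cite{quant}, we label a driving by $\bar\rho$ and by its
stationary current $G=J(\bar\rho)$. Every profile $\bar\rho$ and every
smooth divergence free $G$ occur: take $\lambda=f'(\bar\rho)$ and
$E=\nabla f'(\bar\rho)+\chi(\bar\rho)^{-1}G$. Equilibrium states are
those with $G=0$. In these variables
\begin{equation}\label{J}
J(\rho)=-\chi(\rho)\nabla\psi+\chi(\rho)\chi(\bar\rho)^{-1}G,
\qquad \psi:=f'(\rho)-f'(\bar\rho),
\end{equation}
and the boundary condition reads $\psi=0$.

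For a time independent driving, let $S_t\rho$ be the solution of
\eqref{hyd} issued from a profile $\rho$ which satisfies the boundary
condition. We use two standard facts on quasilinear parabolic equations
\cite{LSU,Li}. First, $S_t\rho$ exists for short times, is unique, and
is continuous up to $t=0$ together with its gradient. Second, if
$\rho=\bar\rho$ near $\partial\Lambda$, so that all compatibility
conditions hold, then $S_t\rho$ exists and is smooth as long as its
values stay in a compact subset of $\mc R$.

\subsection*{Transformations}

A \emph{transformation} on $[0,T]$ is a solution $(u,j)$ of the
continuity equation such that $u$ is continuous and $(u,j)$ is smooth, up
to the boundary, on each interval of a finite partition of $[0,T]$. It
is produced by the driving $\lambda=f'(u)$,
$E=\nabla f'(u)+\chi(u)^{-1}j$, whose labels at time $t$ we denote by
$(\bar\rho(t),G(t))$. The transformation \emph{joins} the states
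$(\bar\rho_0,G_0)$ and $(\bar\rho_1,G_1)$ if $u(0)=\bar\rho_0$ and
$u(T)=\bar\rho_1$. We then extend $(u,j)$ by $(\bar\rho_0,G_0)$ for
$t<0$ and by $(\bar\rho_1,G_1)$ for $t>T$, so that no relaxation takes
place after time $T$. The transformation is \emph{smooth} if this
extension is smooth on $\bb R\times\overline\Lambda$.

\subsection*{Energy balance}

With $F(\rho)=\int_\Lambda dx\,f(\rho)$ and $\Delta F=F(u(T))-F(u(0))$,
the work of the reservoirs and of the field is \cite[Section 2]{BGJL}
\begin{equation}\label{W}
W=\Delta F+\int_0^T\!dt\int_\Lambda\!dx\;j\cdot\chi(u)^{-1}j .
\end{equation}
To estimate such integrals we set $c_K=\max_K\|\chi^{-1}\|$ for a compact
interval $K\subset\mc R$, and we use the norm
\begin{equation*}
\|v\|_{-1}=\min\big\{\|k\|_2:\ \nabla\cdot k=v\big\}
=\sup\Big\{\int_\Lambda\!dx\,v\varphi:\
\varphi\in H^1_0(\Lambda),\ \|\nabla\varphi\|_2\le1\Big\}.
\end{equation*}
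Weak convergence in $L^2(\Lambda)$ implies convergence in this norm. Let
$\mathrm d(x)$ be the distance from $\partial\Lambda$. Hardy's inequality
and its dual form are
\begin{equation}\label{hardy}
\|\varphi/\mathrm d\|_2\le C\|\nabla\varphi\|_2
\quad\text{for }\varphi\in H^1_0(\Lambda),\qquad
\|v\|_{-1}\le C\|\mathrm d\,v\|_2 .
\end{equation}
Finally, $\zeta_\eta\in C^\infty_c(\Lambda)$ is a cutoff with
$0\le\zeta_\eta\le1$, $|\nabla\zeta_\eta|\le C/\eta$, and $\zeta_\eta=1$
where $\mathrm d\ge\eta$.

\section{Renormalized work}\label{s:3}

\subsection*{Quasi potential}

Fix a time independent driving $(\bar\rho,G)$. Consider solutions $(u,j)$
of the continuity equation such that $u$ is continuous and satisfies the
boundary condition, while $\nabla u$ and $j$ are square integrable on
bounded time intervals. Their action is
\begin{equation*}
I(u,j)=\frac14\int\!dt\int_\Lambda\!dx\;
[j-J(u)]\cdot\chi(u)^{-1}[j-J(u)].
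\end{equation*}
The quasi potential $V(\rho)=V_{\bar\rho,G}(\rho)$ is the infimum of $I$
over the paths on $(-\infty,0]$ with $u(0)=\rho$ and $u(t)\to\bar\rho$
uniformly as $t\to-\infty$. Linear interpolation shows that it is finite
on the profiles which satisfy the boundary condition. By concatenation,
\begin{equation}\label{dp}
0\le V(\rho')\le V(\rho)+I(u,j)
\end{equation}
for any path $(u,j)$ from $\rho$ to $\rho'$.

\subsection*{Excess work}

Define the \emph{excess power} as the rate at which $V$ decreases under
relaxation,
\begin{equation}\label{P}
P_{\bar\rho,G}(\rho)=\limsup_{h\downarrow0}\frac{V(\rho)-V(S_h\rho)}h .
\end{equation}
For a transformation we set
\begin{equation}\label{Wex}
\Wex=\int_0^T\!dt\;P_{\bar\rho(t),G(t)}(u(t)),\qquad
\Wren=\Delta F+\Wex ,
\end{equation}
where the integral is an upper integral should measurability fail.

This is the renormalized work of \cite{BGJL}. Indeed, where $V$ is
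differentiable,
$P=\int_\Lambda dx\,(\delta V/\delta\rho)\,\nabla\cdot J(\rho)$. By the
Hamilton--Jacobi equation this equals
$\int_\Lambda dx\,J_{\mathrm S}\cdot\chi^{-1}J_{\mathrm S}$, where
$J_{\mathrm S}=-\chi\nabla(\delta V/\delta\rho)$ is the symmetric
current. Then \eqref{Wex} is the expression obtained in
\cite[Section 4]{BGJL} by removing from \eqref{W} the dissipation due to
the antisymmetric current $J-J_{\mathrm S}$. The form \eqref{P} has the
advantage of making sense for every $V$.

We claim that, for each $k\in L^2$ with $\nabla\cdot k=\nabla\cdot J(\rho)$,
\begin{equation}\label{Pbound}
0\le P_{\bar\rho,G}(\rho)\le\int_\Lambda\!dx\;k\cdot\chi(\rho)^{-1}k .
\end{equation}
The lower bound follows from \eqref{dp}, because relaxation has zero
action. For the upper bound, go back from $S_h\rho$ to $\rho$ along
$v(s)=S_{h-s}\rho$, $0\le s\le h$, with the current $J(v)-2k_s$, where
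$k_s=k+J(v(s))-J(\rho)$. This current has divergence
$-\nabla\cdot J(v)=-\partial_sv$. Hence \eqref{dp} gives
\begin{equation*}
V(\rho)-V(S_h\rho)\le\int_0^h\!ds\int_\Lambda\!dx\;
k_s\cdot\chi(v(s))^{-1}k_s ,
\end{equation*}
and it suffices to divide by $h$ and let $h\to0$.

The same estimates show that, if the driving of a transformation is
constant on $[t_1,t_2]$, then $V(u(t))$ is nonincreasing and Lipschitz on
that interval. Its contribution to the excess work is therefore
\begin{equation}\label{relax}
V(u(t_1))-V(u(t_2))\le V(u(t_1)),
\end{equation}
in agreement with the formula of \cite{BGJL} for relaxation paths.

\subsection*{Transformations through equilibrium states}

For $G=0$ the quasi potential is the local functional
\cite[Section 3]{BGJL}
\begin{equation}\label{loc}
\mc F(\rho)=\int_\Lambda\!dx\,
\big[f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)\big].
\end{equation}
Differentiating it along $S_h\rho$ and using \eqref{J}, we get
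\begin{equation}\label{Ploc}
P=\int_\Lambda\!dx\;\nabla\psi\cdot\chi(\rho)\nabla\psi .
\end{equation}

Any continuous and piecewise smooth density path $u$ can be realized
through equilibrium states. To see this, solve at each time
\begin{equation}\label{ell}
\nabla\cdot\chi(u)\nabla\psi=\partial_tu,\qquad
\psi|_{\partial\Lambda}=0,
\end{equation}
and take $G=0$ and $f'(\bar\rho)=f'(u)-\psi$. The current
$j=-\chi(u)\nabla\psi$ is orthogonal, for the weight $\chi(u)^{-1}$, to
all divergence free fields. It thus minimizes the right hand side of
\eqref{Pbound}, and by \eqref{Ploc} the upper bound is attained. We
conclude that \emph{among all transformations with a given density path,
the one through equilibrium states has the largest excess work.}

We call \emph{interpolation} the realization through equilibrium states
of the affine path between two profiles $\rho,\rho'$. If it lasts a time
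$\tau$ and both profiles take values in $K$, then \eqref{Pbound} yields
\begin{equation}\label{interp}
\Wex\le\frac{c_K}\tau\,\|\rho'-\rho\|_{-1}^2 .
\end{equation}

\subsection*{Constant mobility}

If $\chi$ is constant, \eqref{J} becomes $J(\rho)=-\chi\nabla\psi+G$. The
substitution $j\mapsto j-G$ preserves the continuity equation and turns
the action of $(\bar\rho,G)$ into that of $(\bar\rho,0)$. Thus $V$, $S_t$
and $P$ do not depend on $G$, and \eqref{Ploc}, \eqref{ell} hold along
every transformation. By Jensen's inequality, with
$g=\bar\rho_1-\bar\rho_0$,
\begin{equation*}
\Wex=\int_0^T\!dt\int_\Lambda\!dx\;
\partial_tu\,(-\nabla\cdot\chi\nabla)^{-1}\partial_tu
\ \ge\ \frac1T\int_\Lambda\!dx\;g\,(-\nabla\cdot\chi\nabla)^{-1}g .
\end{equation*}
The interpolation gives equality. This proves the second line of
\eqref{main}.

\section{Fast transformations}\label{s:4}

This section is devoted to the following two statements.

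\begin{itemize}
\item[(A)] \emph{Assume that $\chi$ is not constant. If $d=1$, assume
that it is not constant in any neighborhood of either endpoint of
$\mc R$. Then, for all $T>0$ and $\epsilon>0$, any two stationary states
are joined by a smooth transformation on $[0,T]$ with
$\Wex\le\epsilon$.}

\item[(B)] \emph{Assume that $\chi$ is scalar and that $\chi'\neq0$
almost everywhere. Let $\gamma\colon[0,T]\times\overline\Lambda\to\mc R$
be any smooth path from $\bar\rho_0$ to $\bar\rho_1$. Then the
transformation in \emph{(A)} can be chosen with
$\sup|u-\gamma|\le\epsilon$.}
\end{itemize}

Since $\Wex\ge0$, statement (A) gives the first line of \eqref{main}.

The mechanism is as follows. In a state with current of size $N$, a
perturbation of the density is carried at a speed of order $N\chi'$. In
a time of order $1/N$, a perturbation of amplitude $1/N$ therefore
changes the profile by order $1/N$, which amounts to a flux of order one.
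We show that such a step costs $o(1/N)$, and we perform order $N$ steps.

\subsection*{Strong stationary currents}

Fix a unit vector $e$, write $\partial_e=e\cdot\nabla$, and consider the
driving $(\bar\rho,Ne)$ with $N$ large. We let $\bar\rho$ vary in a
family of smooth functions on $\bb R^d$, with values in a fixed compact
subset of $\mc R$ and with uniformly bounded derivatives of each order.
All the estimates are uniform in this family. Set
\begin{equation}\label{b}
b=\chi'(\bar\rho)\chi(\bar\rho)^{-1}e,\qquad
\mc H[v]=\partial_tv+\nabla\cdot J(v).
\end{equation}
If $\delta=\|y(t)\|_{C^2}$ is small, then at time $t$, uniformly in $x$,
\begin{equation}\label{exp}
\mc H[\bar\rho+y]=\partial_ty+N\,\nabla\cdot(by)+O(\delta+N\delta^2).
\end{equation}
Indeed, the first term in \eqref{J} does not depend on $N$ and vanishes
for $y=0$, so its divergence is $O(\delta)$. The second term equals
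$N[e+by+y^2Q(x,y)]$ with $Q$ smooth.

We shall combine \eqref{exp} with the following comparison principle. Let
$\rho=\bar\rho$ near $\partial\Lambda$, and let $v^\pm$ be smooth
functions with values in $\mc R$ such that
\begin{equation}\label{comp}
\mc H[v^-]<0<\mc H[v^+],\qquad v^-(0)<\rho<v^+(0),\qquad
v^-<\bar\rho<v^+\ \text{ on }\partial\Lambda .
\end{equation}
Then $u=S_t\rho$ exists and $v^-<u<v^+$. In fact, a first contact with
$v^+$ would occur at an interior point. There $u-v^+$ and its gradient
vanish, its Hessian is nonpositive, and its time derivative is
nonnegative. This gives $\mc H[v^+]\le\mc H[u]=0$, a contradiction. The
case of $v^-$ is symmetric.

\subsection*{Relaxation path}

Let $z_0$ vary in a family of smooth functions supported in a fixed
compact subset of $\Lambda$, with uniformly bounded derivatives of each
order. Let $z(\sigma)$, $\sigma\in\bb R$, solve on $\bb R^d$ the
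transport equation
\begin{equation}\label{tr}
\partial_\sigma z+\nabla\cdot(bz)=0,\qquad z(0)=z_0 .
\end{equation}
On bounded intervals of $\sigma$, the function $z$ and its derivatives
are uniformly bounded. As $b$ is bounded, there is $s_0\in(0,1]$ such
that $z(\sigma)$ is supported in $\Lambda$ for $0\le\sigma\le s_0$. We
claim that, in the uniform norm,
\begin{equation}\label{short}
S_t\big(\bar\rho+N^{-1}z_0\big)=\bar\rho+N^{-1}z(Nt)+O(N^{-2}),
\qquad 0\le Nt\le s_0 .
\end{equation}
To prove this, let $M=1+\sup|\nabla\cdot b|$ and
\begin{equation*}
v^\pm=\bar\rho+N^{-1}z(Nt)\pm AN^{-2}\exp(MNt).
\end{equation*}
For large $N\ge A\exp(M)$, formula \eqref{exp} gives
$\pm\mc H[v^\pm]\ge(A-C)/N$, with $C$ independent of $A$. If $A>C$,
conditions \eqref{comp} hold and \eqref{short} follows.

\subsection*{Quasi potential for strong currents}

Assume in addition that
\begin{equation}\label{par}
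\text{$b$ is parallel to $e$ on the whole line $x+\bb Re$ whenever
$z_0(x)\ne0$.}
\end{equation}
Here $b$ is allowed to vanish and to change sign. The condition is
automatic for scalar $\chi$. We claim that, uniformly in $\bar\rho$ and
$z_0$,
\begin{equation}\label{Vsmall}
\lim_{N\to\infty}N\,V_{\bar\rho,Ne}\big(\bar\rho+N^{-1}z_0\big)=0 .
\end{equation}

We first show that
\begin{equation}\label{zbound}
\sup_{\sigma\in\bb R}\|z(\sigma)\|_{-1}\le C .
\end{equation}
The lines in \eqref{par} are invariant under the flow of $b$, and
$z(\sigma)$ vanishes outside their union, which is an open set. On each
of them \eqref{tr} reads $\partial_\sigma z+\partial_e(az)=0$ with
$a=b\cdot e$, so the integral of $|z(\sigma)|$ along the line does not
depend on $\sigma$. Consequently the field
$e\int_{-\infty}^0d\xi\,z(\sigma,x+\xi e)$ is bounded uniformly in
$\sigma$. Its divergence is $z(\sigma)$, which proves \eqref{zbound}.

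We now create the perturbation gradually, while it is being transported.
Fix $L>0$, and take $\eta$ so small that $\zeta_\eta z_0=z_0$. Let
$\theta(\sigma)=1+\sigma/L$. Set $v(t)=\bar\rho$ for $Nt\le-L$ and
\begin{equation*}
v(t)=\bar\rho+N^{-1}\theta(Nt)\,\zeta_\eta\,z(Nt),\qquad -L\le Nt\le0 .
\end{equation*}
This path satisfies the boundary condition and ends at
$\bar\rho+N^{-1}z_0$. By \eqref{exp} and \eqref{tr},
\begin{equation*}
\mc H[v]=\frac zL-\frac{(1-\zeta_\eta)z}L
+\theta\,z\,b\cdot\nabla\zeta_\eta+O_{L,\eta}(N^{-1}).
\end{equation*}
The second and third terms are supported in $\{\mathrm d\le\eta\}$, a set
of volume $O(\eta)$, and are bounded by $C_L/\eta$. By \eqref{hardy}
their $\|\cdot\|_{-1}$ norm is at most $C_L\sqrt\eta$. Choose the current
$J(v)+k$, where $\nabla\cdot k=-\mc H[v]$ and $\|k\|_2=\|\mc H[v]\|_{-1}$.
The continuity equation then holds. Since the action is accumulated in a
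time $L/N$, \eqref{zbound} gives
\begin{equation*}
N\,V_{\bar\rho,Ne}\big(\bar\rho+N^{-1}z_0\big)\le
C\,L\,\Big(\frac CL+C_L\sqrt\eta+\frac{C_{L,\eta}}N\Big)^2 .
\end{equation*}
We obtain \eqref{Vsmall} by letting $N\to\infty$, then $\eta\to0$, and
finally $L\to\infty$.

\subsection*{Fluxes without excess work}

Let $\gamma$ be a smooth function on $[0,\tau]\times\bb R^d$ with bounded
derivatives, taking values in a compact subset of the interior of $K$.
Define $b(t,x)$ by \eqref{b} with $\bar\rho=\gamma(t)$. We say that an
open set $\mc O\subset(0,\tau)\times\Lambda$ is \emph{conducting} if, for
each $(t,x)\in\mc O$, we have $b(t,x)\neq0$ and $b(t,\cdot)$ is parallel
to $e$ on $x+\bb Re$.

We claim that \emph{if $\mc O$ is conducting, $q\in L^2$ vanishes outside
$\mc O$, and $\epsilon>0$, then there is a transformation on $[0,\tau]$
from $\gamma(0)$ to $\gamma(\tau)$ such that}
\begin{equation}\label{basic}
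\sup|u-\gamma|\le\epsilon,\qquad
\Wex\le2c_K\int_0^\tau\!dt\;
\big\|\partial_t\gamma+\partial_eq\big\|_{-1}^2+\epsilon .
\end{equation}

Since $\|\partial_eq\|_{-1}\le\|q\|_2$, we may assume by density that
$q\in C_c^\infty(\mc O)$. Then $r=q/(b\cdot e)$ belongs to
$C^\infty_c(\mc O)$ and $br=qe$. Set
\begin{equation*}
R=\partial_t\gamma+\partial_eq=\partial_t\gamma+\nabla\cdot(br).
\end{equation*}
The pairs $(\bar\rho,z_0)=(\gamma(t),2r(t))$, $0\le t\le\tau$, satisfy the
hypotheses of \eqref{short} and \eqref{Vsmall}. Fix $s\in(0,s_0]$. For a
large integer $n$ let
\begin{equation*}
h=\tau/n,\qquad N=2s/h,\qquad t_i=ih,\qquad
u_i=\gamma(t_i)+2N^{-1}r(t_i).
\end{equation*}
Note that $u_0=\gamma(0)$ and $u_n=\gamma(\tau)$. We go from $u_i$ to
$u_{i+1}$ in two stages, each of duration $h/2=s/N$. In the first the
system relaxes under the constant driving $(\gamma(t_i),Ne)$ and reaches
a profile $u_i'$. The second is the interpolation from $u_i'$ to
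$u_{i+1}$. By \eqref{short}, $\sup|u-\gamma|\to0$ as $n\to\infty$. In
particular $u$ takes values in $K$ for large $n$.

By \eqref{relax} and \eqref{Vsmall}, each relaxation stage costs
$o(1/N)$, uniformly in $i$. There are $n=\tau N/(2s)$ of them, so their
total cost vanishes as $n\to\infty$.

For the interpolations, \eqref{short} and a Taylor expansion of $z$ give
\begin{equation*}
u_i'=u_i-\frac{2s}N\,\nabla\cdot(br)(t_i)
+O\Big(\frac{s^2}N+\frac1{N^2}\Big).
\end{equation*}
On the other hand $u_{i+1}=u_i+h\,\partial_t\gamma(t_i)+O(h^2+h/N)$. As
$2s/N=h$,
\begin{equation*}
u_{i+1}-u_i'=h\,\big[R(t_i)+O(s+h/s^2)\big]
\end{equation*}
in the uniform norm, with constants independent of $i$, $n$ and $s$. We
apply \eqref{interp} with duration $h/2$ and sum over $i$, to get
\begin{equation*}
\limsup_{n\to\infty}\Wex\le
2c_K\int_0^\tau\!dt\,\big(\|R(t)\|_{-1}+Cs\big)^2 .
\end{equation*}
Taking $s$ small and then $n$ large proves \eqref{basic}.

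This transformation consists only of relaxation paths and of
transformations through equilibrium states. For both, the excess work is
given by formulas of \cite{BGJL}. Thus \eqref{basic} does not depend on
how the definition is extended to the singular points of $V$.

\subsection*{Smooth transformations}

The jumps of the driving can be removed at an arbitrarily small cost. Fix
a transformation joining two states, and let $\mc T$ be the set of its
partition points, including $0$ and $T$. For small $\delta$ choose a
smooth $\vartheta\colon[0,T]\to[0,T]$ with $0\le\vartheta'\le2$, equal to
$t_*$ near each $t_*\in\mc T$, and equal to the identity at distance more
than $\delta$ from $\mc T$. Replace $(u,j)$ by
\begin{equation*}
\big(u\circ\vartheta,\ \ \vartheta'\,j\circ\vartheta
+\omega(t)\,G_0+\omega(T-t)\,G_1\big),
\end{equation*}
where $0\le\omega\le1$ is smooth, equals $1$ near $0$, and vanishes for
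$t\ge\delta$. As $G_0$ and $G_1$ are divergence free, this is a smooth
transformation joining the same states. It differs from the original one
only on a set of times of measure $O(\delta)$, and its current is bounded
uniformly in $\delta$. By \eqref{Pbound}, with $k$ equal to this current,
the excess work increases by at most $O(\delta)$. The density changes
uniformly by $O(\delta)$. It is therefore enough to prove (A) and (B)
without the smoothness requirement.

\subsection*{Prescribed density paths}

We prove (B). Extend $\gamma$ to $[0,T]\times\bb R^d$ as required for
\eqref{basic}, and let $\gamma_c=\gamma+c\sin(\pi t/T)$ for small $c$.
For each $(t,x)$ with $0<t<T$, we have $\chi'(\gamma_c(t,x))\ne0$ for
almost every $c$. By Fubini's theorem there are arbitrarily small $c$ for
which the open set $\mc O=\{\chi'(\gamma_c)\neq0\}$ has full measure in
$(0,T)\times\Lambda$. This set is conducting because $\chi$ is scalar.
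Integrating in the direction $e$, we find a smooth $q$ with
$\partial_eq=-\partial_t\gamma_c$. Then \eqref{basic} applies to
$\gamma_c$ and $q\mathbf 1_{\mc O}$, and the integral in it vanishes.

\subsection*{General mobilities}

We prove (A). Now $\chi'$ may vanish on the whole range of $\bar\rho_0$
and $\bar\rho_1$, and $b$ need not be parallel to $e$. We exploit the
fact that, by \eqref{interp}, fine oscillations of the density are cheap
to create. Through them the system can reach more favorable densities.

Extend $\bar\rho_0,\bar\rho_1$ to $\bb R^d$, with bounded derivatives and
with values in a compact subset of $\mc R$. Let $\tau=T/3$,
$g=\bar\rho_1-\bar\rho_0$ and $\hat\gamma(t)=\bar\rho_0+tg/\tau$. Once
$e$ has been chosen, let $\kappa$ be a smooth function with
$\partial_e\kappa=-g/\tau$. We shall construct $\gamma$, $\mc O$ and $q$,
depending on small parameters $\eta$ and $\ell$, to which \eqref{basic}
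applies with a fixed $K$, and such that
\begin{equation}\label{goal}
\lim_{\eta\to0}\limsup_{\ell\to0}\Big\{
\|\gamma(0)-\bar\rho_0\|_{-1}^2+\|\gamma(\tau)-\bar\rho_1\|_{-1}^2
+\int_0^\tau\!dt\,\|\partial_t\gamma+\partial_eq\|_{-1}^2\Big\}=0 .
\end{equation}
This implies (A). Indeed, we interpolate from $\bar\rho_0$ to $\gamma(0)$
in the first third of $[0,T]$, use \eqref{basic} in the second, and
interpolate from $\gamma(\tau)$ to $\bar\rho_1$ in the last.

\subsubsection*{Dimension $d\ge2$}
Pick $\rho_*$ with $\chi'(\rho_*)\neq0$. At this density the matrix
$\chi'\chi^{-1}$ is similar to $\chi^{-1/2}\chi'\chi^{-1/2}$, which is
symmetric and nonzero. It thus has a real unit eigenvector $e$ with
nonzero eigenvalue. Let $e'$ be a unit vector orthogonal to $e$. Let
$m\colon\bb R\to[0,1]$ be smooth and $1$-periodic, with $m=1$ on
$(0,\eta)$ and with mean $\bar m\le2\eta$. Set
\begin{gather*}
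\gamma=\hat\gamma+m(x\cdot e'/\ell)\,(\rho_*-\hat\gamma),\\
\mc O=(0,\tau)\times\{x\in\Lambda:\ x\cdot e'/\ell\in(0,\eta)+\bb Z\},
\qquad q=\eta^{-1}\kappa\,\mathbf 1_{\mc O}.
\end{gather*}
On the lines of direction $e$ which meet $\mc O$ we have $\gamma=\rho_*$,
so $\mc O$ is conducting. Since $x\cdot e'$ is constant along these
lines,
\begin{equation*}
\partial_t\gamma+\partial_eq=\frac g\tau\,
\big[1-m(x\cdot e'/\ell)-\eta^{-1}\mathbf 1_{\mc O}\big]
\qquad\text{in }(0,\tau)\times\Lambda .
\end{equation*}
As $\ell\to0$ this converges weakly in $L^2(\Lambda)$, hence in
$\|\cdot\|_{-1}$, to $-\bar m\,g/\tau$. In the same way
$\gamma(t)-\hat\gamma(t)$ converges to $\bar m\,(\rho_*-\hat\gamma(t))$.
Both limits are $O(\eta)$, and \eqref{goal} follows.

\subsubsection*{Dimension $d=1$}
Take $e=1$. By hypothesis there are $\alpha<\beta$ in $\mc R$, with
$\chi'(\alpha)\chi'(\beta)\ne0$, such that $\hat\gamma$ takes values in a
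compact subset of $(\alpha,\beta)$. Let
$p(\rho)=(\rho-\alpha)/(\beta-\alpha)$. Let $m\ge0$ be smooth and
$1$-periodic, with mean one and support in $[-\eta,\eta]+\bb Z$, and put
\begin{equation*}
\Theta(\rho,y)=\alpha+(\beta-\alpha)\int_0^{p(\rho)}\!d\xi\;m(y-\xi).
\end{equation*}
This function is smooth, takes values in $[\alpha,\beta]$, and is
periodic in $y$ with mean $\rho$. It equals $\alpha$ or $\beta$ unless
$y$ is within $\eta$ of $\{0,p(\rho)\}+\bb Z$. Set
\begin{equation*}
\gamma=\Theta(\hat\gamma,x/\ell),\qquad
\mc O=\{\chi'(\gamma)\ne0\}\cap\big((0,\tau)\times\Lambda\big),\qquad
q=\kappa\,\mathbf 1_{\mc O}.
\end{equation*}
The set $\mc O$ is conducting, and
\begin{equation*}
\|\partial_t\gamma+\partial_xq\|_{-1}\le
\|\partial_t\gamma-g/\tau\|_{-1}+\|\kappa\,(1-\mathbf 1_{\mc O})\|_2 .
\end{equation*}
The functions $\Theta$ and $\partial_\rho\Theta$ have means $\rho$ and
$1$. Hence, for each $t$, $\gamma(t)\to\hat\gamma(t)$ and
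$\partial_t\gamma(t)\to g/\tau$ weakly in $L^2$ as $\ell\to0$, with
bounds uniform in $t$ and $\ell$. Moreover, the upper limit of the
measure of $\{x\in\Lambda:\chi'(\gamma(t,x))=0\}$ is at most
$4\eta|\Lambda|$. The upper limit in \eqref{goal} is therefore $O(\eta)$.
This completes the proof of (A).

\section{Bounded currents}\label{s:5}

Let $\chi$ be scalar. Let $K\subset\mc R$ be a compact interval on which
$\chi'$ does not vanish, and let $\bar\rho_0,\bar\rho_1$ take values in
its interior. Denote by $\mc E(N,T)$ the infimum of $\Wex$ over the
transformations from $\bar\rho_0$ to $\bar\rho_1$ such that, for $0<t<T$,
the profiles $u(t)$ and $\bar\rho(t)$ take values in $K$ and
$\sup_x|G(t)|\le N$. We prove the following.

\begin{itemize}
\item[(C)] \emph{There is a constant $C$ such that, for each $T>0$ and
all sufficiently large $N$,}
\begin{equation}\label{upper}
\mc E(N,T)\le\frac C{NT}\,.
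\end{equation}
\end{itemize}

\subsection*{Relaxation time}

Let $\bar\rho$ be a convex combination of $\bar\rho_0$ and $\bar\rho_1$,
let $e$ be any unit vector, and consider the driving $(\bar\rho,Ne)$. Let
$\rho$ be a profile equal to $\bar\rho$ near $\partial\Lambda$, and set
$\delta=\|\rho-\bar\rho\|_\infty$. We claim that there is $C_0\ge1$ such
that, for $\delta$ small and $N$ large, uniformly in $\bar\rho$ and $e$,
\begin{equation}\label{decay}
\|S_t\rho-\bar\rho\|_\infty\le C_0\,\delta\exp(-Nt),\qquad t\ge0 .
\end{equation}
Here $b=ae$, where $a=\chi'(\bar\rho)/\chi(\bar\rho)$ has a constant sign
$\varsigma$ and $|a|\ge a_0>0$. Let $\varphi$ be the multiple of
$|a|^{-1}\exp(2\varsigma\,x\cdot e/a_0)$ whose minimum on
$\overline\Lambda$ is $2$. Then
$\nabla\cdot(b\varphi)=2|a|\varphi/a_0\ge2\varphi$. For
$v^\pm=\bar\rho\pm\delta\exp(-Nt)\varphi$, formula \eqref{exp} gives
\begin{equation*}
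\pm\mc H[v^\pm]\ge\delta\exp(-Nt)\,\big[N\varphi-C(1+N\delta)\big].
\end{equation*}
This is positive for small $\delta>0$ and large $N$. Thus \eqref{comp}
holds and \eqref{decay} follows.

\subsection*{Quasi potential}

Under the same conditions, with $C$ independent of $N$ and of the
derivatives of $\rho$,
\begin{equation}\label{Vquad}
V_{\bar\rho,Ne}(\rho)\le C\delta^2 .
\end{equation}
As trial path we take the time reversal of the relaxation with opposite
stationary current; for zero range processes this is the known optimal
path \cite{mft}. Let $v$ be the solution issued from $\rho$ under the
driving $(\bar\rho,-Ne)$, to which \eqref{decay} applies. Its current is
$-\chi(v)\nabla\psi-Nwe$, where $\psi=f'(v)-f'(\bar\rho)$ and
$w=\chi(v)/\chi(\bar\rho)$. The reversed path has the opposite current,
which differs from the current $J(v)$ of the driving $(\bar\rho,Ne)$ by
$2\chi(v)\nabla\psi$. Hence
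\begin{equation*}
V_{\bar\rho,Ne}(\rho)\le
\int_0^\infty\!dt\int_\Lambda\!dx\;\chi(v)|\nabla\psi|^2
=\mc F(\rho)-N\int_0^\infty\!dt\int_\Lambda\!dx\;w\,\partial_e\psi ,
\end{equation*}
where the equality is obtained by differentiating \eqref{loc} along $v$.

Write $w=w(x,\psi)$. This is a smooth function with $w(x,0)=1$. Let
$\Omega(x,\xi)=\int_0^\xi d\xi'\,w(x,\xi')$, so that
$\nabla_x\Omega(x,\xi)=O(\xi^2)$. Since $\Omega(x,\psi(x))$ vanishes on
$\partial\Lambda$,
\begin{equation*}
\Big|\int_\Lambda\!dx\;w\,\partial_e\psi\Big|
=\Big|\int_\Lambda\!dx\;e\cdot(\nabla_x\Omega)(x,\psi)\Big|
\le C\delta^2\exp(-2Nt).
\end{equation*}
Together with $\mc F(\rho)\le C\delta^2$, this proves \eqref{Vquad}.

\subsection*{Excess work}

Let $n$ be the integer part of $NT/[3\log(2C_0)]$, and let
$\gamma_i=\bar\rho_0+ig/n$. Starting from $\gamma_0=\bar\rho_0$, we
perform the following two operations for $i=1,\dots,n$.

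We first adjust the boundary values. If $\rho$ is the present profile, we
interpolate in time $T/(3n)$ from $\rho$ to
$\gamma_i+\zeta_\eta(\rho-\gamma_i)$. The difference of these two
profiles tends to zero in every $L^p$, $p<\infty$, as $\eta\to0$. The
solution of \eqref{ell} satisfies
$\|\psi\|_\infty\le C\|\partial_tu\|_{L^d}$, with $C$ depending only on
$\Lambda$ and on the bounds for $\chi$ on $K$ \cite[Theorem 8.16]{GT}. By
this and \eqref{interp}, we can choose $\eta$ so that the excess work is
at most $n^{-2}$ and $\|\psi\|_\infty\le n^{-1}$.

We then let the system relax under the driving $(\gamma_i,Ne)$ for a time
$\log(2C_0)/N$. Let $\delta_i$ be the uniform distance from $\gamma_i$ at
the beginning of this stage, and $\delta_0=0$. By \eqref{decay} the stage
reduces this distance at least by half. Thus
$\delta_i\le\delta_{i-1}/2+\|g\|_\infty/n$, and by induction
$\delta_i\le2\|g\|_\infty/n$. By \eqref{relax} and \eqref{Vquad} the
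stage costs at most $Cn^{-2}$.

After the $n$ steps the profile is within $C/n$ of $\bar\rho_1$, and a
time at least $T/3$ is left. We use it to interpolate to $\bar\rho_1$.
This costs at most $C/(n^2T)$, with $\|\psi\|_\infty\le C/(nT)$. For
large $N$ all the profiles $u(t)$ and $\bar\rho(t)$ take values in $K$,
and $G(t)$ is either $0$ or $Ne$. The total excess work is at most
$C/n+C/(n^2T)$, which gives \eqref{upper} as soon as $nT\ge1$.

Each driving in this construction comes with a stationary profile in
$K$, and the surjectivity of $f'$ is not used. The bound therefore also
covers the Kipnis--Marchioro--Presutti model, for which $D=1$ and
$\chi(\rho)=\rho^2$.

\section{Stochastic lattice gases}\label{s:6}

\subsection{Exclusion process}

Here $\mc R=(0,1)$, $D=1$ and $\chi(\rho)=\rho(1-\rho)$. Out of
equilibrium the quasi potential is in general nonlocal, and at strong
fields it can be singular \cite{lagpt}. Statements (A) and (B) hold in
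every dimension and for all profiles, including those which cross the
density $1/2$, where $\chi'$ vanishes. Statement (C) applies when both
profiles lie below $1/2$, or both above.

\subsection{Zero range process}

Here $\chi=\Phi$ and $D=\Phi'>0$ are scalar, and $f'=\log\Phi$. The quasi
potential is given by \eqref{loc} for every driving
\cite[Section 6.1]{BGJL}. Formula \eqref{J} becomes
\begin{equation*}
J(\rho)=-\Phi(\rho)\nabla\psi+\exp(\psi)\,G .
\end{equation*}
Since $\int_\Lambda dx\,G\cdot\nabla(\exp\psi-1)=0$, identity
\eqref{Ploc} holds for all $G$. We claim that, in the setting of
Section~\ref{s:5}, there is $c>0$ such that for every $T>0$
\begin{equation}\label{lower}
\liminf_{N\to\infty}NT\,\mc E(N,T)\ge
c\,\Big(\int_\Lambda\!dx\,(\bar\rho_1-\bar\rho_0)\Big)^2 .
\end{equation}
The order in \eqref{upper} is thus exact whenever the two states have
different masses.

Let $\varphi_N=\min\{1,N\mathrm d\}$. Its gradient is supported in
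$\{\mathrm d\le1/N\}$, and $\|\nabla\varphi_N\|_2^2\le CN$. As $G$ is
divergence free, along any transformation
\begin{equation*}
\frac d{dt}\int_\Lambda\!dx\;\varphi_Nu
=\int_\Lambda\!dx\;\nabla\varphi_N\cdot
\big[-\Phi(u)\nabla\psi+(\exp\psi-1)\,G\big].
\end{equation*}
Under the constraints which define $\mc E(N,T)$, on the support of
$\nabla\varphi_N$ we have
$|(\exp\psi-1)G|\le CN|\psi|\le C|\psi|/\mathrm d$. By \eqref{hardy} and
\eqref{Ploc},
\begin{equation*}
\Big(\frac d{dt}\int_\Lambda\!dx\;\varphi_Nu\Big)^2
\le CN\,\|\nabla\psi\|_2^2\le C'N\,P .
\end{equation*}
Integration in time and the Cauchy--Schwarz inequality give
$(\int_\Lambda dx\,\varphi_Ng)^2\le C'NT\,\Wex$. Since $\varphi_N\to1$
boundedly in $\Lambda$, \eqref{lower} follows.

\subsection{Ideal gas}

We finally show that the effect is already present in slow
transformations at a fixed finite field. Take $\Lambda=(-1,1)$ and
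$\Phi(\rho)=\rho$, so that the Hessian of $V$ at $\bar\rho$ is
multiplication by $1/\bar\rho$. For a protocol parametrized by
$s\in[0,1]$, the coefficient $B$ of \cite[Eqs.~(3.12), (4.1)]{quant} is
\begin{equation*}
B=\int_0^1\!ds\int_{-1}^1\!dx\;\bar\rho\,
\big[\partial_x(r/\bar\rho)\big]^2,\qquad
\partial_x^2r-\partial_x(Er)=\partial_s\bar\rho,\qquad r(\pm1)=0 .
\end{equation*}
Let $\bar\rho_0\ne\bar\rho_1$ be homogeneous equilibrium states. Apply a
constant field $E\neq0$ and give the two reservoirs the same chemical
potential. Then $\bar\rho(s)$ is homogeneous, and
$r=y\,\partial_s\bar\rho$ with
\begin{equation*}
y''-Ey'=1,\qquad y(x)=\frac{\exp(Ex)-\cosh E}{E\sinh E}-\frac xE\,.
\end{equation*}
An integration by parts gives
$\int dx\,(y')^2=-\int dx\,y=2(E\coth E-1)/E^2$. If $\sqrt{\bar\rho(s)}$
is affine in $s$, we obtain
\begin{equation}\label{Bex}
B=8\,\frac{E\coth E-1}{E^2}\,
\big(\sqrt{\bar\rho_1}-\sqrt{\bar\rho_0}\big)^2
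<\frac8{|E|}\,\big(\sqrt{\bar\rho_1}-\sqrt{\bar\rho_0}\big)^2 .
\end{equation}
To begin and end at equilibrium, we switch the field on and off during
short intervals in which $\bar\rho$ is held fixed, so that $r=0$. This
changes $B$ by an arbitrarily small amount.

For protocols through equilibrium states, $B=\int ds\int dx\,j^2/\bar\rho$
for a current $j$ with $\partial_s\bar\rho+\partial_xj=0$
\cite[Eqs.~(4.14), (4.15)]{quant}, and $B_{\mathrm{opt}}$ is the infimum
over these protocols. Let $\mu(s)=\int dx\,(1-|x|)^2\bar\rho(s)$. An
integration by parts and the Cauchy--Schwarz inequality give
$(\partial_s\sqrt\mu)^2\le\int dx\,j^2/\bar\rho$. As $\mu=2\bar\rho/3$
for homogeneous profiles,
\begin{equation*}
B_{\mathrm{opt}}\ge
\frac23\,\big(\sqrt{\bar\rho_1}-\sqrt{\bar\rho_0}\big)^2 .
\end{equation*}
By \eqref{Bex}, $B<B_{\mathrm{opt}}$ as soon as $|E|\ge12$. The lower
bound \cite[Eq.~(4.5)]{quant} is therefore valid for protocols through
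equilibrium states, but not for all protocols.

\end{document}
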